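\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\arity}{ar}
\DeclareMathOperator*{\colim}{colim}

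\title{Finite axiomatizations of weak higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that for every $n$, weak $n$-categories can be defined in
  the same manner as bicategories: as $n$-globular sets with finitely
  many operations and finitely many equations, all between $n$-cells,
  from which every coherence law follows. More precisely, there is a
  contractible globular operad that is freely generated by finitely
  many operations in each dimension. We also obtain a Grothendieck
  coherator for $\infty$-groupoids with the same property. The proof
  adapts the ``implicit'' structures of Fairbanks and Shulman, in
  which composites are chosen representatives subject to no axioms,
  to pass from each dimension to the next.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

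\subsection{The problem of listing the axioms}

A bicategory~\cite{Ben67} is a 2-globular set with a few operations
(composites, identities, associators, unitors) satisfying a few
equations, such as the pentagon. A tricategory~\cite{GPS95}, in its
algebraic form~\cite{Gur13}, is a 3-globular set with a longer list
of each. These definitions have three features.
\begin{itemize}
\item They are \emph{finite}: there are finitely many operations and
  equations.
\item They are \emph{weak}: no equation is imposed below the top
  dimension.
\item They are \emph{complete}: any two parallel ways of composing a
  globular pasting diagram are connected by a cell built from the
  listed operations, and in the top dimension they are equal. This is
  what the coherence theorems provide.
\end{itemize}
Is there a definition of $n$-category with all three features for
every $n$? One tends to assume that the only obstacle is the length
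of the list. But as far as we know, the existence of such a list has
not been proved for any $n\ge 4$. The familiar globular definitions
are each known to have two of the three features.
\begin{itemize}
\item Strict $n$-categories are finite and complete, but not weak.
\item Trimble's tetracategories~\cite{Tri06}, elaborated by
  Hoffnung~\cite{Hof11}, are finite and weak. We know of no coherence
  theorem showing that their axioms suffice.
\item The definitions of Batanin~\cite{Bat98} and
  Leinster~\cite{Lei04} are weak and complete by construction, as is
  Grothendieck's definition of $\infty$-groupoid~\cite{Mal10,Ara13}.
  They achieve this by adjoining a new operation, or a new equation,
  for each of infinitely many parallel pairs.
\end{itemize}

The obvious approach is induction. Given a finite definition in
dimension $n$, we replace each equation by a pair of $(n+1)$-cells,
and look for the equations these should satisfy. However, the new
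equations are \emph{relations among the old relations}, and a finite
presentation need not have finitely many of those. This fails already
for groups~\cite{Sta63}; for monoids it is the extra condition of
finite derivation type~\cite{SOK94}. Reaching dimension $n+2$ requires
relations among relations among relations, and so on. Meanwhile every
new operation must be made functorial and natural in all its
arguments, which creates further relations.

In this paper we show that the list is nevertheless always finite. In
the language of globular operads, completeness is contractibility and
weakness is freeness.

\begin{thm}\label{thm:intro}
  There is a contractible globular operad that is freely generated by
  finitely many operations in each dimension. For every $n$, the
  corresponding weak $n$-categories are the $n$-globular sets with
  finitely many specified operations, satisfying finitely many
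  specified equations between $n$-cells.
\end{thm}

\begin{thm}\label{thm:intro-gpd}
  There is a coherator for $\infty$-groupoids that is freely
  generated by finitely many operations in each dimension.
\end{thm}

In fact no choice can lead to a dead end: \emph{every} finite and
complete list of operations up to dimension $n$ can be continued to
dimension $n+1$ (Theorem~\ref{thm:main}). In particular, we may begin
with the usual operations of a bicategory.

\subsection{Implicit models}

Our starting point is the description of bicategories that Fairbanks
and Shulman~\cite{FS25} use on the way to doubly weak double
categories. They take a strict 2-category whose 1-cells are free
paths, and call it an \emph{implicit} 2-category. It is
\emph{represented} once every path of length 2 or 0 has been given an
isomorphism to a generating 1-cell. Such a structure is the same as a
bicategory. In one direction the translation uses \emph{cliques}, the
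families of all bracketings of a path. In the other, associators are
obtained by taking a composite apart and reassembling it.

What matters for us is that the chosen isomorphisms satisfy \emph{no
axioms}. A bicategory is thereby split into two parts: a category
object in categories, and one unconstrained choice for each
generating 1-dimensional operation. All of the coherence is in the
first part, which is a model of the theory one dimension down.

We make the same split in every dimension. A weak $(j+1)$-category is
presented by
\begin{itemize}
\item a weak $j$-category object $C$ in categories,
\item a collection of $j$-cells, mapping to the objects of $C$, and
\item for each generating $j$-dimensional operation, a choice of
  $j$-cells representing its values in $C$.
\end{itemize}
We call this a \textbf{represented implicit model}. If the theory of
weak $j$-categories is finite, then all three items should be finite
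amounts of data.

There is a cost. The axioms for $C$ now hold only up to coherent
isomorphism, so the inductive hypothesis must cover models up to
homotopy, and each step uses one more level of homotopy than the
last. We therefore prove a stronger finiteness property, which we
call \textbf{compactness}, concerning models in $\infty$-categories
whose mapping spaces are $m$-truncated for an arbitrary $m$. It
controls all the higher relations at once, without our having to name
any of them.

\subsection{Related work}

Griffiths~\cite{Gri22} develops presentations of globular operads and
constructs presentations for several theories of $n$-category with
$n\le4$. Freely generated contractible operads are studied as
cofibrant replacements by Garner~\cite{Gar09}. The paper~\cite{FS25}
gives finite axiomatizations for its two-dimensional structures, but
does not consider higher dimensions.

Several of our tools are borrowed. Cliques go back to Joyal and
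Street~\cite{JS91}. Shulman~\cite{Shu12} treats certain tricategories
as pseudoalgebras for a theory one dimension down. An
$\infty$-category with a chosen space of objects is a flagged
$\infty$-category in the sense of Ayala and Francis~\cite{AF18}, and
we pass to one by Rezk's completion~\cite{Rez01}. The description of
algebras by Segal conditions is due to Berger~\cite{Ber02} and
Weber~\cite{Web07}, and its homotopical form to Chu and
Haugseng~\cite{CH21}. Testing higher finiteness against filtered
colimits follows Brown~\cite{Bro75} and Lurie's almost finite
presentation~\cite[\S7.2.4]{Lur17}.

Our result is an existence theorem. We do not write down the lists or
bound their lengths, and we do not decide whether Trimble's particular
axioms are complete.

\subsection{Outline}

In Section~\ref{sec:operads} we state the problem in terms of
globular operads, and in Section~\ref{sec:compact} we reduce it to
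compactness. Section~\ref{sec:cliques} describes the cliques in a
free weak category, and Section~\ref{sec:implicit} introduces implicit
models. The induction is carried out in Section~\ref{sec:induction},
and adapted to groupoids in Section~\ref{sec:groupoids}. Three lemmas
on Segal spaces are deferred to Appendix~\ref{sec:segal}.

We use $\infty$-categories as in~\cite{Lur09}. Spaces
($\infty$-groupoids), posets, and ordinary categories are all regarded
as objects of $\Cat$.

\section{Globular operads}\label{sec:operads}

We recall what we need from~\cite{Bat98} and~\cite[Chapters 8 and
9]{Lei04}. For $n\le\omega$, an $n$-globular set is a presheaf on the
category $\bbG_n$ of globes $D_k$ with $k\le n$. We write $A_{\le k}$
for the result of discarding the cells of $A$ above dimension $k$. Two
cells are \textbf{parallel} if they have the same source and target;
any two 0-cells are parallel.

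A \textbf{pasting scheme} is a globular set of the form
\begin{equation}\label{eq:sum}
  D_{a_0}\sqcup_{D_{b_1}}D_{a_1}\sqcup_{D_{b_2}}\cdots\sqcup_{D_{b_r}}D_{a_r},
  \qquad a_{i-1}>b_i<a_i,
\end{equation}
with targets glued to sources. Let $\bbA_n$ be the category of pasting
schemes of dimension at most $n$ and globular maps. The free strict
$n$-category monad $T$ is cartesian, and
$(TA)_k=\coprod_{\theta\in\bbA_k}\Hom(\theta,A)$. A scheme
$\pi\in\bbA_k$, viewed as a $k$-cell of $T1$, has the same source and
target $\partial\pi\in\bbA_{k-1}$. This is obtained by deleting the
$k$-cells and identifying parallel $(k-1)$-cells, and it has source
and target inclusions $s,t\colon\partial\pi\to\pi$.

An \textbf{$n$-operad} is a monad $P$ on $n$-globular sets with a
cartesian monad morphism $P\to T$. The $k$-cells of $P1$ are its
\textbf{$k$-operations}, and the image in $T1$ of an operation is its
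\textbf{arity}. A cell of $PA$ is an operation together with a map
from its arity to $A$. More generally, for a pasting scheme $\theta$
there is a bijection, natural in $A$,
\begin{equation}\label{eq:generic}
  \Hom(\theta,PA)\cong\coprod_{p\in\Hom(\theta,P1)}\Hom(\arity p,A),
\end{equation}
where $\arity p$ is the scheme obtained by substituting into $\theta$
the arities of the operations in $p$; see~\cite{Ber02,Web07}.

\begin{defn}
  Let $K$ be a $(j-1)$-operad. A \textbf{$j$-frame} of $K$ is a triple
  $(\theta,\sigma,\tau)$, where $\theta\in\bbA_j$ and $\sigma,\tau$
  are parallel $(j-1)$-operations of arity $\partial\theta$.
\end{defn}

In a $j$-operad extending $K$, each $j$-operation has a frame,
consisting of its arity, source, and target. We use two such
extensions.

\begin{defn}
  The $j$-operad $K^+$ agrees with $K$ below dimension $j$ and has
  exactly one $j$-operation in each frame. Explicitly, for parallel
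  $(j-1)$-cells $a,b$ of $K(A_{\le j-1})$, a $j$-cell $a\to b$ of
  $K^+A$ is a $j$-cell of $TA$ between their images. The monad
  structure is induced by those of $K$ and $T$.
\end{defn}

\begin{defn}\label{defn:free}
  Let $\Gamma$ be a set of $j$-frames $g=(\theta_g,\sigma_g,\tau_g)$
  of $K$. A \textbf{$K[\Gamma]$-algebra} is a $j$-globular set $A$
  with a $K$-algebra structure on $A_{\le j-1}$, together with a
  $j$-cell
  \[ g(x)\colon\sigma_g(xs)\to\tau_g(xt) \]
  for each $g\in\Gamma$ and each $x\colon\theta_g\to A$.
\end{defn}

The free algebra $K[\Gamma]A$ agrees with $K(A_{\le j-1})$ below
dimension $j$. Its $j$-cells are \textbf{terms}, defined inductively:
a term is either a $j$-cell of $A$, of height 0, or a formal
expression $g(x)$ with $x\colon\theta_g\to K[\Gamma]A$, whose height
is the least positive integer exceeding the heights of the terms in
$x$. Interpreting each $g$ as strict composition gives a monad
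morphism $K[\Gamma]\to T$. It is cartesian, by induction on height,
because the unit and multiplication of $T$ are. Thus $K[\Gamma]$ is
the $j$-operad obtained by freely adjoining an operation in each frame
of $\Gamma$.

\begin{defn}
  A \textbf{signature} of dimension $n\le\omega$ is a sequence
  $(\Gamma_j)_{1\le j\le n}$, where $\Gamma_j$ is a set of $j$-frames
  of $L_{j-1}$, and the operads $L_j$ are defined by
  \[ L_0=\mathrm{id},\qquad L_j=L_{j-1}[\Gamma_j]. \]
  It is \textbf{finite} if each $\Gamma_j$ is finite. It is
  \textbf{complete} if for each $j\le n$, every $j$-frame of $L_{j-1}$
  is the frame of some operation of $L_j$.

  For finite $n$, an $L_n$-algebra is \textbf{coherent} if any two
  parallel $n$-operations of the same arity act on it in the same way.
\end{defn}

A signature of dimension $\omega$ freely generates an operad
$L_\omega$, and completeness says exactly that $L_\omega$ is
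\textbf{contractible}. For a complete signature of dimension $n\ge1$,
the map $L_n\to L_{n-1}^+$ is surjective, and the coherent
$L_n$-algebras are the algebras of the contractible $n$-operad
$L_{n-1}^+$. These are the \textbf{weak $n$-categories} for that
signature.

\begin{eg}\label{eg:bicat}
  Let $\Gamma_1$ consist of binary composition and the identity. Let
  $\Gamma_2$ consist of vertical and horizontal composition, the
  identity 2-cell, and the associator and unitors in both directions.
  This signature is finite and complete. By the coherence theorem, its
  coherent algebras are the bicategories.
\end{eg}

Coherence is an infinite list of equations. To shorten it, it suffices
to find operations one dimension higher.

\begin{prop}\label{prop:axioms}
  Let $(\Gamma_j)$ be a complete signature of dimension $n+1$. An
  $L_n$-algebra $A$ is coherent if and only if $\sigma_g$ and $\tau_g$
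  act on it in the same way for every $g\in\Gamma_{n+1}$.
\end{prop}
\begin{proof}
  Necessity is clear. For sufficiency, extend $A$ to an
  $(n+1)$-globular set $A'$ with one $(n+1)$-cell $a\to a$ for each
  $n$-cell $a$, and no others. Any $x\colon\theta_g\to A'$ has
  $xs=xt$, so $\sigma_g(xs)=\tau_g(xt)$. Hence $A'$ is an
  $L_{n+1}$-algebra.

  Now let $\sigma,\tau$ be parallel $n$-operations of arity $\theta$.
  Viewing $\theta$ in $\bbA_{n+1}$, we have a frame
  $(\theta,\sigma,\tau)$, which contains some operation $\rho$. For
  $x\colon\theta\to A$, the cell $\rho(x)$ of $A'$ goes from
  $\sigma(x)$ to $\tau(x)$, so these are equal.
\end{proof}

\section{Compact theories}\label{sec:compact}

We next formulate the inductive hypothesis. This requires algebras in
$\infty$-categories, so we replace operads by their theories.

\begin{defn}
  An \textbf{$n$-theory} is a category $\Theta$ with a faithful,
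  identity-on-objects functor $\bbA_n\to\Theta$ preserving the
  colimits~\eqref{eq:sum}. The theory $\Theta_P$ of an $n$-operad $P$
  has $\Theta_P(\theta',\theta)=\Hom(\theta',P\theta)$, the set of maps
  of free algebras $P\theta'\to P\theta$.

  A functor $G\colon\bbA_n\op\to\cC$ to an $\infty$-category is
  \textbf{Segal} if it takes the colimits~\eqref{eq:sum} to limits. A
  \textbf{model} of $\Theta$ is a functor $\Theta\op\to\cC$ whose
  restriction to $\bbA_n\op$ is Segal.
\end{defn}

Since~\eqref{eq:sum} is a gluing along monomorphisms, it is also a
colimit of globular spaces. So $G$ is Segal just when it is the
pointwise right Kan extension of its restriction to globes. In
particular, a map into a Segal functor is the same as a map of the
underlying globular objects.

From now on $n$ is finite.

\begin{defn}
  A \textbf{tower} is a sequence $\cC_0\to\cC_1\to\cdots$ of
  essentially small $\infty$-categories, all of whose mapping spaces
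  are $m$-truncated for a single $m\ge0$. We write $\cC_\infty$ for
  its colimit, and $f$ for any of the functors $\cC_l\to\cC_{l'}$ with
  $l\le l'\le\infty$. The image in $\cC_{l'}$ of a diagram $G_l$ in
  $\cC_l$ is written $G_{l'}$.

  A \textbf{base} for the tower is a functor
  $G_0\colon\bbA_n\op\to\cC_0$ such that every $G_l$ is Segal.
\end{defn}

Every object of $\cC_\infty$ comes from a finite stage, and its
mapping spaces are the colimits of those at the finite stages. Hence
$G_\infty$ is Segal too.

\begin{defn}
  An $n$-theory $\Theta$ is \textbf{compact} if, for every based
  tower, every functor $Y\colon\Theta\op\to\cC_\infty$ extending
  $G_\infty$ is equivalent, relative to $\bbA_n\op$, to the image of a
  functor $\Theta\op\to\cC_l$ extending $G_l$ for some finite $l$.
\end{defn}

For example, the 0-theory $\bbA_0$ is trivially compact.

\begin{lem}\label{lem:finite}
  Let $I$ be a finite simplicial set, or a category with finitely many
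  morphisms. For any tower,
  $\colim_l\Fun(I,\cC_l)\to\Fun(I,\cC_\infty)$ is an equivalence.
\end{lem}
\begin{proof}
  Finite simplicial sets are compact in $\Cat$. If the mapping spaces
  of $\cC$ are $m$-truncated, then $\Fun(I,\cC)$ is unchanged on
  replacing $I$ by its $(m+2)$-skeleton, which in the second case is
  finite.
\end{proof}

Passing to fibers, we get the relative form of the lemma: if a diagram
in $\cC_\infty$ has been lifted on a subobject $I'\subseteq I$ of the
same kind, then that lift extends to $I$ at a later stage.

\begin{lem}\label{lem:twist}
  To verify compactness at a given $Y$, it suffices to find
  $Y_l\colon\Theta\op\to\cC_l$ with equivalences
  $Y_l|_{\bbA_n\op}\simeq G_l$ and $fY_l\simeq Y$, not necessarily
  compatible with each other.
\end{lem}
\begin{proof}
  The discrepancy between the two is an automorphism of $G_\infty$.
  Automorphisms of a Segal functor are those of its restriction to
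  $\bbG_n\op$, so by Lemma~\ref{lem:finite} this one comes from some
  $G_{l'}$. Use it to correct the first equivalence at stage $l'$.
\end{proof}

\begin{prop}\label{prop:generate}
  Let $K$ be a $(j-1)$-operad with countably many operations, and
  suppose $\Theta_{K^+}$ is compact. Then there is a finite set
  $\Gamma$ of $j$-frames such that every $j$-frame of $K$ is the frame
  of an operation of $K[\Gamma]$.
\end{prop}
\begin{proof}
  Enumerate the $j$-frames, and let $\Gamma^l$ consist of the first
  $l$. Let $\Theta^l$ be the image of
  $\Theta_{K[\Gamma^l]}\to\Theta_{K^+}$, a subcategory containing
  $\bbA_j$. The map $K[\Gamma^l]\theta\to K^+\theta$ is bijective below
  dimension $j$, so a morphism $\theta'\to\theta$ lies in $\Theta^l$ as
  soon as its restriction to each $j$-cell of $\theta'$ does. It
  follows that each $\Theta^l$ is a theory, and that their union is
  $\Theta_{K^+}$.

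  Thus the categories $(\Theta^l)\op$ form a based tower with $m=0$.
  By compactness, the identity of $\Theta_{K^+}$ factors through some
  $\Theta^l$ relative to $\bbA_j$, so $\Theta^l=\Theta_{K^+}$. Take
  $\Gamma=\Gamma^l$.
\end{proof}

\section{Cliques}\label{sec:cliques}

Until the end of the proof of Proposition~\ref{prop:step}, we fix a
finite complete signature of dimension $j\ge0$ and write
\[
  L=L_j,\qquad \Gamma=\Gamma_j,\qquad O=L_{j-1}^+,\qquad
  \Theta=\Theta_O,\qquad \Theta^+=\Theta_{L^+}.
\]
(For $j=0$, take $O=L$ and $\Gamma=\varnothing$.) So $\Theta$ is the
theory of weak $j$-categories, and $\Theta^+$ is the theory of weak
$(j+1)$-categories. The canonical map $q\colon L\to O$ is bijective
below dimension $j$ and, by completeness, surjective in dimension $j$.
The letter $\theta$ will range over $\bbA_j$, and $\pi$ over
$\bbA_{j+1}$.

The $(j+1)$-cells of $\pi$ arrange its $j$-cells into disjoint finite
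chains. Let $\pi^\natural$ be $\pi_{\le j}$ regarded as a globular
object in posets, with this order in dimension $j$ and the discrete
order below. Define
\[
  X_\pi(\theta)=\Hom(\theta,L\pi_{\le j}),\qquad
  C_\pi(\theta)=\coprod_{p\in\Hom(\theta,O1)}\Hom(\arity p,\pi^\natural).
\]
The second is a poset, whose underlying set is
$\Hom(\theta,O\pi_{\le j})$ by~\eqref{eq:generic}. So $q$ induces a map
$X_\pi(\theta)\to C_\pi(\theta)$, whose fibers we call
\textbf{cliques}. In Example~\ref{eg:bicat} with $j=1$, a clique in
$X_\pi(D_1)$ is the set of all bracketings of a path.

\begin{lem}\label{lem:clique}
  For $j$-cells $a,b$ of $L^+\pi$, there is at most one $(j+1)$-cell
  $a\to b$, and there is one if and only if $qa\le qb$ in
  $C_\pi(D_j)$.
\end{lem}
\begin{proof}
  A $(j+1)$-cell of $T\pi$ is a map $\rho\to\pi$ with
  $\rho\in\bbA_{j+1}$. Its source and target are maps
  $x,x'\colon\partial\rho\to\pi_{\le j}$ with $x\le x'$ in
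  $\Hom(\partial\rho,\pi^\natural)$. Conversely, a pair $x\le x'$ in
  $\Hom(\theta,\pi^\natural)$ arises from exactly one such cell,
  obtained by replacing each $j$-cell $c$ of $\theta$ by the chain from
  $x(c)$ to $x'(c)$.

  Write $a=(\sigma,x)$ and $b=(\tau,x')$, where $\sigma,\tau$ are
  operations of $L$. By the definition of $L^+$, a cell $a\to b$ is
  unique if it exists, and it exists just when $\sigma$ and $\tau$ are
  parallel, have the same arity, and $x\le x'$. The first two
  conditions say that $q\sigma=q\tau$.
\end{proof}

\begin{lem}\label{lem:functorial}
  The posets $C_\pi(\theta)$ form a functor of
  $(\theta,\pi)\in\Theta\op\times\Theta^+$. The map
  $q\colon X_\pi(\theta)\to C_\pi(\theta)$ is surjective, and natural in
  $(\theta,\pi)\in\bbA_j\op\times\Theta^+$. For $g\in\Gamma$, the square
  \begin{equation}\label{eq:square}
    \begin{tikzcd}
      X_\pi(\theta_g)\ar[r,"g"]\ar[d,"q"'] & X_\pi(D_j)\ar[d,"q"]\\
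      C_\pi(\theta_g)\ar[r,"qg"'] & C_\pi(D_j)
    \end{tikzcd}
  \end{equation}
  commutes and is natural in $\pi\in\Theta^+$.
\end{lem}
\begin{proof}
  A morphism of $\Theta$ acts on $\Hom(\theta,OA)$ naturally in $A$. So
  it maps each summand of~\eqref{eq:generic} to a summand by
  restriction along a map of arities, which is monotone. Surjectivity
  holds because the $j$-cells of $\theta$ can be lifted independently.

  A morphism $\pi'\to\pi$ of $\Theta^+$ is an algebra map
  $L^+\pi'\to L^+\pi$. By Lemma~\ref{lem:clique} it preserves the
  relation $qa\le qb$. Hence its underlying $L$-algebra map descends to
  a monotone map $O\pi'_{\le j}\to O\pi_{\le j}$, which is an
  $O$-algebra map since $q$ is surjective. The square commutes because
  $q$ is a monad morphism.
\end{proof}

We need one property of $C$ in each variable. In the variable
$\theta$, it is free even up to homotopy.

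\begin{lem}\label{lem:Cfree}
  For any model $C\colon\Theta\op\to\Cat$, restriction along the unit
  gives an equivalence
  \[ \Map(C_\pi,C)\simeq\Map(\pi^\natural,C|_{\bbG_j\op}). \]
\end{lem}
\begin{proof}
  By~\eqref{eq:generic}, the comma category of $\theta$ over
  $\bbA_j\to\Theta$ is a disjoint union of categories with initial
  objects $\arity p$. So the left Kan extension of any
  $B\colon\bbA_j\op\to\Cat$ to $\Theta\op$ has value
  $\coprod_pB(\arity p)$ at $\theta$. Thus $C_\pi$ is the left Kan
  extension of $\Hom(-,\pi^\natural)$. Now use that $C|_{\bbA_j\op}$ is
  Segal.
\end{proof}

In the variable $\pi$, it is resolved by representables. Let
$\theta\ch k\in\bbA_{j+1}$ be obtained from $\theta$ by replacing each
$j$-cell with a chain of $k$ composable $(j+1)$-cells. Thus
$\theta\ch0=\theta$ and $D_j\ch1=D_{j+1}$, while $D_a\ch k=D_a$ for
$a<j$. We write $|B|$ for the $\infty$-category generated by a
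simplicial space $B$ (see Appendix~\ref{sec:segal}).

\begin{lem}\label{lem:resolution}
  The assignment $(\theta,[k])\mapsto\theta\ch k$ extends to a functor
  $\bbA_j\times\Delta\to\Theta^+$. There is an equivalence
  \[ \bigl|\Theta^+(\theta\ch\bullet,\pi)\bigr|\simeq C_\pi(\theta), \]
  natural in $\theta\in\bbA_j$ and $\pi\in\Theta^+$, which on vertices
  is the map $q$ out of $\Theta^+(\theta,\pi)=X_\pi(\theta)$.
\end{lem}
\begin{proof}
  Preorder $X_\pi(\theta)$ by $qx\le qx'$. This relation holds just
  when $x$ and $x'$ agree below dimension $j$ and $qx(c)\le qx'(c)$ for
  each $j$-cell $c$ of $\theta$. So by Lemma~\ref{lem:clique},
  $\Theta^+(\theta\ch k,\pi)$ is the set of $k$-simplices in the nerve
  of this preorder, naturally in $\pi$. The Yoneda lemma gives the
  functor. Finally, $q$ is a surjective and fully faithful functor from
  the preorder to $C_\pi(\theta)$, hence an equivalence.
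\end{proof}

\section{Implicit models}\label{sec:implicit}

We now abstract the structure found in Lemma~\ref{lem:functorial}. Let
$\cJ$ be the simplicial set obtained from
\[ (\bbA_j\op\times\Delta^1)\sqcup_{\bbA_j\op\times\{1\}}\Theta\op \]
by attaching a square $\Delta^1\times\Delta^1$ for each $g\in\Gamma$
along three of its sides, namely $\{\theta_g\}\times\Delta^1$,
$\{D_j\}\times\Delta^1$, and the edge $qg$ of $\Theta\op$. A diagram
$Z$ of shape $\cJ$ thus consists of a functor $X$ on $\bbA_j\op$, a
functor $C$ on $\Theta\op$, a transformation
$u\colon X\to C|_{\bbA_j\op}$, and for each $g$ a map
$X(\theta_g)\to X(D_j)$ with a homotopy filling the square analogous
to~\eqref{eq:square}.

\begin{defn}\label{defn:implicit}
  A \textbf{represented implicit model} is a diagram
  $Z\colon\cJ\to\Cat$ such that
  \begin{itemize}
  \item $X$ and $C|_{\bbA_j\op}$ are Segal,
  \item $X$ takes values in spaces, and
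  \item $u\colon X(D_a)\to C(D_a)$ is an equivalence for $a<j$.
  \end{itemize}
  An \textbf{arrow} of $Z$ is a pair $x_0,x_1\in X(D_j)$ together with
  a morphism $ux_0\to ux_1$ in $C(D_j)$.
\end{defn}

\begin{eg}
  Take $j=1$ and $\Gamma$ as in Example~\ref{eg:bicat}. A represented
  implicit 2-category in the sense of~\cite{FS25} gives a represented
  implicit model. Here $C(D_1)$ is the category of paths and 2-cells,
  $X(D_1)$ is the set of generating 1-cells, and the two squares are
  filled by the chosen composition isomorphisms. Its arrows are the
  2-cells of the associated bicategory.
\end{eg}

By Lemma~\ref{lem:functorial}, the data $(X_\pi,C_\pi,q)$ form a
diagram $Z_\pi$ of shape $\cJ$, functorially in $\pi\in\Theta^+$. We
show that it is freely generated by $\pi$. Let
$\cE=\Fun(\bbG_j\op\times\Delta^1,\Cat)$, and write $UZ\in\cE$ for the
restriction of $Z$. The units of $L$ and $O$ give a map
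\[ e(\pi):=(\pi_{\le j}\to\pi^\natural)\longrightarrow UZ_\pi, \]
natural in $\pi\in\bbA_{j+1}$.

\begin{lem}\label{lem:Zfree}
  For every represented implicit model $Z$, the induced map
  $\Map(Z_\pi,Z)\to\Map_\cE(e(\pi),UZ)$ is an equivalence.
\end{lem}
\begin{proof}
  The map lies over the equivalence of Lemma~\ref{lem:Cfree}, so we fix
  $h\colon C_\pi\to C$ and compare fibers. For a term
  $t\in X_\pi(D_j)$, let $E(t)$ be the fiber of
  $u\colon X(D_j)\to C(D_j)$ over $h(qt)$.

  Since $u$ is an equivalence below dimension $j$, to lift a map of
  globular objects along $u$ is just to lift it in dimension $j$. So
  the fiber on the right is $\prod_{t\in\pi_j}E(t)$.

  For the same reason, and because $X$ and $C$ are Segal, a map
  $X_\pi\to X$ over $h$ is a point $z$ of $\prod_tE(t)$, where $t$
  ranges over all terms. To extend it over the square for $g$ is to
  give a homotopy, over $C(D_j)$, between the two resulting maps
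  $X_\pi(\theta_g)\to X(D_j)$. That is, for each
  $x\in X_\pi(\theta_g)$ we must give a path
  \[ z(g(x))\simeq g(z\circ x)\quad\text{in }E(g(x)). \]
  The right-hand endpoint depends only on the values of $z$ at the
  terms occurring in $x$, which have smaller height than $g(x)$.

  Let $F_d$ be the space of such points and paths for the terms of
  height at most $d$. The fiber on the left is $\lim_dF_d$. Each term
  of positive height is $g(x)$ for exactly one pair $(g,x)$. So the
  fibers of $F_{d+1}\to F_d$ are products of spaces of paths with one
  endpoint fixed, and are contractible. Hence
  $\lim_dF_d\simeq F_0=\prod_{t\in\pi_j}E(t)$.
\end{proof}

This is where it matters that the representatives satisfy no axioms.
As a result, all the operations of a weak $(j+1)$-category appear
automatically.

\begin{prop}\label{prop:nerve}
  For a represented implicit model $Z$, the formula
  \[ (NZ)(\pi)=\Map(Z_\pi,Z) \]
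  defines a model of $\Theta^+$ in spaces. Evaluation at the generating
  cell identifies $(NZ)(D_a)$ with $X(D_a)$ for $a\le j$, and
  $(NZ)(D_{j+1})$ with the space of arrows of $Z$.
\end{prop}
\begin{proof}
  Each entry of $e(\pi)$ is either a set $\pi_a$ or the free
  $\infty$-category on the graph $\pi_{j+1}\rightrightarrows\pi_j$. So
  $e$ takes the colimits~\eqref{eq:sum} to colimits in $\cE$, and $NZ$
  is a model by Lemma~\ref{lem:Zfree}.

  For $a\le j$, the object $e(D_a)$ is the identity of $D_a$, which
  corepresents $X(D_a)$. Next, the projection
  $D_j\times[1]\to D_{j+1}^\natural$ is an isomorphism in dimension $j$
  and collapses copies of $[1]$ in lower dimensions, where $C$ takes
  values in spaces. So a map $D_{j+1}^\natural\to C|_{\bbG_j\op}$ is a
  morphism of $C(D_j)$. Extending it to $e(D_{j+1})$ means lifting its
  two endpoints to $X(D_j)$.
\end{proof}

\section{Finitely many axioms}\label{sec:induction}

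We can now carry out the induction. For an essentially small
$\infty$-category $\cC$, let $\widehat\cC=\Fun(\cC\op,\Cat)$, with
Yoneda embedding $y$. A simplicial object $A$ of $\cC$ has a
realization $|A|\in\widehat\cC$, given by
$|A|(c)=|\Map(c,A_\bullet)|$; equivalently, $|A|$ is the coend of
$y(A_k)\times[k]$. A functor $f\colon\cC\to\cC'$ induces a left Kan
extension $f_!\colon\widehat\cC\to\widehat{\cC'}$, with
\begin{equation}\label{eq:push}
  f_!\,y(c)\simeq y(fc),\qquad f_!|A|\simeq|fA|.
\end{equation}

\begin{prop}\label{prop:step}
  If $\Theta$ is compact, then so is $\Theta^+$.
\end{prop}
\begin{proof}
  Let $(\cC_l)$ be a tower with $m$-truncated mapping spaces and base
  $G_0\colon\bbA_{j+1}\op\to\cC_0$, and let
  $Y\colon(\Theta^+)\op\to\cC_\infty$ extend $G_\infty$. We turn $Y$
  into an implicit model, lift that to a finite stage, and then apply
  $N$.

  \emph{Step 1: lifting the composition of $(j+1)$-cells.} Put
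  $H_\infty(\theta)_k=Y(\theta\ch k)$. We claim that $H_\infty$ lifts to
  a functor $H_i\colon(\bbA_j\times\Delta)\op\to\cC_i$ such that every
  $H_l$ with $l\ge i$ satisfies the Segal condition in each variable,
  and $H_l(D_a)$ is a constant simplicial object for $a<j$.

  Let $\Delta'\subset\Delta$ consist of the two cofaces
  $[0]\rightrightarrows[1]$. On $\bbG_j\times\Delta'$ the functor
  $\theta\ch k$ lands in $\bbG_{j+1}$, so there $H_\infty$ is already
  lifted by $G_0$. The Segal conditions express the value at
  $(\theta,[k])$ as a finite limit of these values. Since
  $\theta\ch k$ is the corresponding gluing of globes along
  monomorphisms, this limit exists in every $\cC_l$, where it is
  $G_l(\theta\ch k)$, and it is preserved by every $f$. In particular
  $H_\infty$ satisfies both Segal conditions.

  Let $r=m+3$. By Lemma~\ref{lem:finite}, we can extend the given lift
  to $(\bbG_j\times\Delta_{\le r})\op$ at some stage $i$. Its Segal maps
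  are finitely many morphisms of $\cC_i$ that become invertible in
  $\cC_\infty$, so after increasing $i$ they are invertible. Now take
  the right Kan extension to $(\bbA_j\times\Delta)\op$ in presheaves of
  spaces on $\cC_i$. By Lemma~\ref{lem:cosk} it is Segal in both
  variables. Its values are therefore represented by the objects
  $G_i(\theta\ch k)$, and it defines a functor $H_i$ all of whose images
  $H_l$ are Segal. For $a<j$, both faces $H_l(D_a)_1\to H_l(D_a)_0$ are
  identities, so $H_l(D_a)$ is constant. Finally, $fH_i$ and $H_\infty$
  are equivalent: by Lemma~\ref{lem:cosk}, both are right Kan
  extensions of their common restriction to
  $(\bbG_j\times\Delta_{\le r})\op$.

  \emph{Step 2: lifting the implicit model.} The diagrams $Z_\pi$ form
  a single diagram $Z\colon\cJ\to\Fun(\Theta^+,\Cat)$. Let
  $Z_\infty=Y_!Z\colon\cJ\to\widehat{\cC_\infty}$. By
  Lemma~\ref{lem:resolution} and~\eqref{eq:push}, its restriction to
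  $\bbA_j\op\times\Delta^1$ is the case $l=\infty$ of the
  transformation
  \begin{equation}\label{eq:flag}
    y(H_l(\theta)_0)\longrightarrow|H_l(\theta)|.
  \end{equation}

  For $i\le l\le\infty$, let $\cK_l\subseteq\widehat{\cC_l}$ be the
  replete full subcategory on the objects appearing
  in~\eqref{eq:flag}. All of them are realizations of Segal simplicial
  objects, since a representable is the realization of a constant one.
  So by Lemma~\ref{lem:maps}, the functors $f_!$ make $(\cK_l)$ a tower
  with $(m+1)$-truncated mapping spaces and colimit $\cK_\infty$.
  Moreover, $\theta\mapsto|H_l(\theta)|$ is Segal by
  Lemma~\ref{lem:pullback}, because a scheme in $\bbA_j$ is glued along
  globes $D_b$ with $b<j$, where $H_l$ is constant. So it is a base for
  this tower.

  We now lift $Z_\infty\colon\cJ\to\cK_\infty$. On
  $\bbA_j\op\times\Delta^1$ we have the lift~\eqref{eq:flag}. Because
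  $\Theta$ is compact, this extends over $\Theta\op$ at a later stage.
  Because $\Gamma$ is finite, it extends over the remaining squares at
  a still later stage, by Lemma~\ref{lem:finite}. Increasing $i$, we
  obtain diagrams $Z_l\colon\cJ\to\widehat{\cC_l}$ for
  $i\le l\le\infty$ that extend~\eqref{eq:flag} and satisfy
  $f_!Z_l\simeq Z_{l'}$. For each $c\in\cC_l$, the diagram $Z_l(c)$ is a
  represented implicit model.

  \emph{Step 3: recovering a model.} For $i\le l\le\infty$, define a
  model $V_l$ of $\Theta^+$ in presheaves of spaces on $\cC_l$ by
  \[ V_l(\pi)(c)=(NZ_l(c))(\pi). \]
  The units $Z_l\to f^*Z_{l'}$ induce maps $V_l\to f^*V_{l'}$. By
  Proposition~\ref{prop:nerve} and the equivalence~\eqref{eq:rezk},
  \begin{equation}\label{eq:globes}
    V_l(D_a)\simeq y(H_l(D_a)_0)\quad(a\le j),\qquad
    V_l(D_{j+1})\simeq y(H_l(D_j)_1).
  \end{equation}
  These equivalences are natural in the simplicial spaces
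  $\Map(c,H_l(D_a)_\bullet)$, so they are compatible with the maps
  $V_l\to f^*V_{l'}$. Hence $V_l$ is represented on globes by a globular
  object $G'_l$ of $\cC_l$, and these maps induce equivalences
  $fG'_l\simeq G'_{l'}$.

  The unit $Z\to Y^*Y_!Z$ consists of maps $Z_\pi\to Z_\infty(Y\pi)$,
  natural in $\pi\in\Theta^+$. By composition they give maps
  \[ \Map(c,Y\pi)\longrightarrow\Map(Z_\pi,Z_\infty(c)), \]
  and so a map of models $yY\to V_\infty$. On globes this is inverse
  to~\eqref{eq:globes}, as one sees by evaluating at the generating
  cell. So it is an equivalence. In particular $G'_\infty$ is
  equivalent to the restriction of $G_\infty$ to globes.

  By Lemma~\ref{lem:finite}, $G'_l$ is equivalent to the restriction of
  $G_l$ for some finite $l$. As $V_l$ is a model, its restriction to
  $\bbA_{j+1}\op$ is then $yG_l$. Thus $V_l\simeq yY_l$ for a functor
  $Y_l\colon(\Theta^+)\op\to\cC_l$ extending $G_l$. The map
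  $V_l\to f^*V_\infty$ corresponds to a map of models $fY_l\to Y$ that
  is an equivalence on globes, and hence an equivalence. We conclude by
  Lemma~\ref{lem:twist}.
\end{proof}

\begin{thm}\label{thm:main}
  Every finite complete signature of dimension $n<\omega$ extends to a
  finite complete signature of dimension $n+1$, and hence to one of
  dimension $\omega$.
\end{thm}
\begin{proof}
  The theory $\bbA_0$ is compact. Applying Proposition~\ref{prop:step}
  for $j=0,1,\dots,n$ in turn shows that $\Theta_{L_n^+}$ is compact.
  Since $L_n$ has countably many operations,
  Proposition~\ref{prop:generate} supplies $\Gamma_{n+1}$.
\end{proof}

\begin{cor}\label{cor:axioms}
  For every finite complete signature of dimension $n$, the coherent
  $L_n$-algebras are defined by finitely many equations between
  $n$-cells.
\end{cor}
\begin{proof}
  Combine Theorem~\ref{thm:main} and Proposition~\ref{prop:axioms}.
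\end{proof}

Starting from the empty signature of dimension 0, or from
Example~\ref{eg:bicat}, we obtain Theorem~\ref{thm:intro}.

\begin{rmk}
  The bound $m$ goes up by one at each use of
  Proposition~\ref{prop:step}. Thus finite generation in dimension $n$,
  a statement about sets, ultimately rests on the compactness of the
  theory of ordinary categories for $m=n-1$. This is why the hypothesis
  has to be stated for all $m$.
\end{rmk}

Finally, we compare with Leinster's operad $\mathbf{L}$, the initial
$\omega$-operad equipped with a \textbf{contraction}, that is, a choice
of one operation in every frame~\cite[Chapter 9]{Lei04}.

\begin{cor}
  For a finite complete signature of dimension $\omega$, the operad
  $L_\omega$ is a retract of $\mathbf{L}$. Hence every
  $\mathbf{L}$-algebra restricts to an $L_\omega$-algebra, and every
  $L_\omega$-algebra arises in this way.
\end{cor}
\begin{proof}
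  Choose a contraction on $L_\omega$ that selects the generator $g$ in
  each frame $g\in\Gamma_j$. Initiality gives a map
  $\mathbf{L}\to L_\omega$ preserving contractions. Define
  $L_\omega\to\mathbf{L}$ by induction on dimension, sending each
  generator to the chosen operation in the image of its frame. By the
  same induction, the composite $L_\omega\to L_\omega$ fixes every
  generator.
\end{proof}

\section{Groupoids}\label{sec:groupoids}

Grothendieck's definition differs from the operadic one in that
\emph{every} parallel pair in a pasting scheme of suitable dimension
is to be connected, regardless of direction. We follow the convention
of~\cite{Ara13}.

\begin{defn}
  Let $K$ be a monad on $(j-1)$-globular sets. A \textbf{groupoidal
  $j$-frame} is a triple $(\theta,a,b)$, where $\theta\in\bbA_j$ and
  $a,b$ are parallel $(j-1)$-cells of $K(\theta_{\le j-1})$. For a set
  $\Gamma$ of these, define $K[\Gamma]$ as in Definition~\ref{defn:free},
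  with $g(x)$ going from $x(a)$ to $x(b)$. Its free algebras again
  consist of terms.

  A \textbf{groupoidal signature} is a sequence of such extensions
  $L_j=L_{j-1}[\Gamma_j]$, starting from $L_0=\mathrm{id}$. It is
  \textbf{complete} if for each groupoidal $j$-frame $(\theta,a,b)$ of
  $L_{j-1}$ there is a $j$-cell $a\to b$ in $L_j\theta$.
\end{defn}

In dimension $\omega$, the free algebras on pasting schemes form the
globular theory obtained by freely adjoining liftings for the pairs in
$\Gamma_1,\Gamma_2,\dots$ in turn. Completeness says that every
admissible pair has a lifting, so that this theory is a
\textbf{coherator}. Theorem~\ref{thm:intro-gpd} therefore follows from
the next result.

\begin{thm}\label{thm:gpd}
  Every finite complete groupoidal signature of dimension $n<\omega$
  extends to one of dimension $n+1$.
\end{thm}
\begin{proof}
  In place of $\Theta_{K^+}$ we use the $j$-theory $\Theta(K)$ with
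  \[
    \Theta(K)(\theta',\theta)
    =\Hom\bigl(\theta'_{\le j-1},K(\theta_{\le j-1})\bigr),
  \]
  composed as maps of free $K$-algebras. Its morphisms $D_j\to\theta$
  are exactly the groupoidal frames of arity $\theta$. The proof of
  Proposition~\ref{prop:generate} applies verbatim. So it remains to
  prove Proposition~\ref{prop:step} for $\Theta=\Theta(L_{j-1})$ (or
  $\bbA_0$ when $j=0$) and $\Theta^+=\Theta(L)$, where $L=L_j$.

  Keep the definitions of $X_\pi$ and $\pi^\natural$, and let
  $C_\pi(\theta)$ be the discrete poset $\Theta(\theta,\partial\pi)$.
  Since $\pi$ and $\partial\pi$ agree below dimension $j$, discarding
  $j$-cells makes this a functor of $\pi\in\Theta^+$, and gives the map
  $q\colon X_\pi(\theta)\to C_\pi(\theta)$. This map is surjective, by
  completeness applied to $\partial\pi\subseteq\pi$, and $qx=qx'$ just
  when $x$ and $x'$ agree below dimension $j$. So
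  Lemma~\ref{lem:functorial} holds. Also, $\Theta^+(\theta\ch k,\pi)$ is
  the set of $(k+1)$-tuples in $X_\pi(\theta)$ lying in a single clique,
  so Lemma~\ref{lem:resolution} holds.

  The presheaf $C_\pi$ is represented by $\partial\pi$, and the map
  $\pi^\natural\to\partial\pi$ collapses each chain to a point. So
  Lemma~\ref{lem:Cfree} holds for those models $C$ that take values in
  spaces. We add this requirement to Definition~\ref{defn:implicit}.
  The proofs in Section~\ref{sec:implicit} are then unchanged.

  In the proof of Proposition~\ref{prop:step}, we only have to arrange
  that $|H_l(D_j)|$ takes values in spaces; the same then follows for
  all $|H_l(\theta)|$ by the Segal condition. There is a morphism
  $D_j\ch2\to D_j\ch1$ in $\Theta^+$ sending the three $j$-cells of its
  domain to $x_0,x_1,x_0$, where $x_0,x_1$ are the $j$-cells of its
  codomain. It induces $v\colon H_\infty(D_j)_1\to H_\infty(D_j)_2$ with
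  $d_2v\simeq\mathrm{id}$ and $d_1v\simeq s_0d_1$. At the end of Step 1,
  increase $i$ so that $v$ and these two homotopies lift to $\cC_i$.
  Then by~\eqref{eq:rezk} every morphism of $|H_l(D_j)|(c)$ has a left
  inverse, so this $\infty$-category is a space.
\end{proof}

\begin{cor}
  For a finite complete groupoidal signature of dimension $n$, call an
  $L_n$-algebra a \emph{weak $n$-groupoid} if every algebra map into it
  from $L_n\theta$, for $\theta\in\bbA_n$, identifies parallel
  $n$-cells. Then weak $n$-groupoids are defined by finitely many
  equations between $n$-cells.
\end{cor}
\begin{proof}
  Choose $\Gamma_{n+1}$ by Theorem~\ref{thm:gpd}. For each
  $(\pi,a,b)\in\Gamma_{n+1}$, impose the equation between the images of
  $a$ and $b$ in $L_n(\partial\pi)$. Now argue as in
  Proposition~\ref{prop:axioms}, noting that a map $\pi\to A'$ is the
  same as a map $\partial\pi\to A$.
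\end{proof}

\begin{rmk}
  A recent preprint~\cite{OAI26} proves the homotopy hypothesis for
  every coherator in this convention; we have not used it. Together
  with Theorem~\ref{thm:intro-gpd}, it shows that homotopy types are
  modeled by globular sets with finitely many operations in each
  dimension, subject only to source and target laws.
\end{rmk}

\appendix

\section{Truncated Segal spaces}\label{sec:segal}

The nerve $\cN$, given by $(\cN\cC)_k=\Map([k],\cC)$, is a functor from
$\Cat$ to simplicial spaces, and $|-|$ is its left adjoint. We use the
following form of Rezk's completion theorem~\cite[\S14]{Rez01}
(with~\cite{JT07}). If $B$ is a Segal space, then $B_0\to|B|$ is
essentially surjective, and the canonical map
\begin{equation}\label{eq:rezk}
  B_1\longrightarrow(B_0\times B_0)\times_{(\cN|B|)_0\times(\cN|B|)_0}(\cN|B|)_1
\end{equation}
is an equivalence. That is, the mapping spaces of $|B|$ are the fibers
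of $B_1\to B_0\times B_0$. In particular, a constant simplicial space
realizes to its value, and the ordinary nerve of a category realizes to
that category.

\begin{lem}\label{lem:pullback}
  If $A\to S\leftarrow B$ are maps of Segal spaces and $S$ is constant,
  then $|A\times_SB|\to|A|\times_{|S|}|B|$ is an equivalence.
\end{lem}
\begin{proof}
  It is fully faithful by~\eqref{eq:rezk}, since mapping spaces in a
  pullback are pullbacks. An object of the target is equivalent to one
  given by points of $A_0$ and $B_0$ and a path between their images in
  $|S|=S_0$. This is a point of $(A\times_SB)_0$.
\end{proof}

\begin{lem}\label{lem:cosk}
  Let $m\ge0$ and $r\ge m+3$.
  \begin{enumerate}
  \item A Segal space with $m$-truncated values is the right Kan
    extension of its restriction to $\Delta_{\le r}\op$.
  \item If a diagram of $m$-truncated spaces on $\Delta_{\le r}\op$
    satisfies the Segal conditions, then its right Kan extension to
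    $\Delta\op$ is a Segal space.
  \end{enumerate}
\end{lem}
\begin{proof}
  For a simplicial space $B$, let $\mu_k\colon B_k\to B(\partial\Delta^k)$
  be the matching map. Being right Kan extended from $\Delta_{\le r}\op$
  means that $\mu_k$ is an equivalence for $k>r$. The Segal conditions
  up to degree $k$ are equivalent to the invertibility of the inner
  horn maps up to degree $k$, since an inner horn of $\Delta^k$ is built
  from the spine by filling inner horns of smaller dimension. An inner
  horn map factors as
  \[ B_k\xrightarrow{\ \mu_k\ }B(\partial\Delta^k)\longrightarrow B(\Lambda^k_i), \]
  where the second map is a pullback of $\mu_{k-1}$.

  So if the Segal conditions hold up to degree $k\ge2$, then $\mu_k$ is
  a section of a pullback of $\mu_{k-1}$. A section of a $t$-truncated
  map is $(t-1)$-truncated for $t\ge-1$, and a section of an equivalence
  is an equivalence. As $\mu_1$ is $m$-truncated, it follows that
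  $\mu_k$ is an equivalence once $k\ge m+3$. This proves (1).

  In (2), the same argument shows that $\mu_r$ is an equivalence, and so
  is $\mu_k$ for $k>r$ by construction. By the factorization above, all
  inner horn maps in degrees $k>r$ are then equivalences.
\end{proof}

\begin{lem}\label{lem:maps}
  Let $(\cC_l)$ be a tower with $m$-truncated mapping spaces. Let $A_0$
  and $B_0$ be simplicial objects of $\cC_0$, with images $A_l$ and $B_l$
  in $\cC_l$, and suppose every $B_l$ satisfies the Segal conditions.
  Then the spaces $\Map_{\widehat{\cC_l}}(|A_l|,|B_l|)$ are
  $(m+1)$-truncated, and their colimit along the functors $f_!$ is
  $\Map_{\widehat{\cC_\infty}}(|A_\infty|,|B_\infty|)$.
\end{lem}
\begin{proof}
  By adjunction, the space in question is the space of maps of
  simplicial presheaves $yA_l\to\cN|B_l|$. By~\eqref{eq:rezk}, each
  $|B_l|(c)$ has $m$-truncated mapping spaces, so its nerve is a Segal
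  space with $(m+1)$-truncated values. By Lemma~\ref{lem:cosk} we may
  therefore restrict to $\Delta_{\le m+4}$. The mapping space is then a
  limit, over the twisted arrow category of $\Delta_{\le m+4}$, of the
  $(m+1)$-truncated spaces
  \[ \Map\bigl([k],\,\bigl|\Map_{\cC_l}((A_l)_{k'},(B_l)_\bullet)\bigr|\bigr). \]
  In particular it is $(m+1)$-truncated.

  Each of these spaces commutes with the colimit over $l$, since $|-|$
  preserves colimits and $[k]$ is compact in $\Cat$. The indexing
  category has finitely many morphisms, and a limit of
  $(m+1)$-truncated spaces over it can be computed on the finite
  $(m+2)$-skeleton of its nerve. So the limit commutes with the colimit
  over $l$ as well.
\end{proof}

\end{document}
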